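\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Notation}[Lemma]{Notation}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Homology exponents of Postnikov pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a space of finite type with finite fundamental group and only
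finitely many non-zero homotopy groups.  Cl\'ement conjectured that,
apart from exceptions in low dimensions, its integral homology has
torsion of unbounded order.  Cl\'ement and Scherer proved this for
$H$-spaces.

\medskip\noindent
This paper proves the conjecture at every prime $p$ and determines the
exceptions: The $p$-torsion is bounded if and only if the universal cover
is $p$-locally a $3$-type with torsion free homotopy groups.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A {\em Postnikov piece} is a connected space with finitely many non-zero
homotopy groups.  Serre showed that the reduced mod $2$ homology of a
simply connected Postnikov piece of finite type is either zero or
infinite dimensional, see \cite[thm.\ 10, p.\ 217]{Serre}.  This paper
treats the corresponding problem for the order of the torsion.  A space
$X$ has a {\em homology exponent at $p$} if a single power of $p$
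annihilates all the $p$-torsion in $H_*(X;\BZ)$.

The classifying space of a finite group has a homology exponent, and so
do $K(\BZ,2)$ and $K(\BZ,3)$.  By Cartan's computations \cite{Cartan}, the
spaces $K(\BZ/p^r,n)$ with $n\geq2$ and $K(\BZ,n)$ with $n\geq4$ do not.
Cl\'ement conjectured in \cite{Clement} that the latter behaviour is the
rule for Postnikov pieces, and proved this for $H$-spaces with two
non-zero homotopy groups, both finite $2$-groups.  Cl\'ement and Scherer
\cite{CS} then showed that an $H$-Postnikov piece of finite type with a
homology exponent at $2$ is, after $2$-completion, a product of spaces
$B\BZ/2^r$, $S^1$, $K(\BZ,2)$, and $K(\BZ,3)$.  Their proof uses the
$H$-structure, and as far as I know, the general case has remained open.

We shall prove the following, see Corollary \ref{cor:classification}.
{\em A Postnikov piece $X$ of finite type with finite fundamental group
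has a homology exponent at $p$ if and only if}
\begin{equation}
\label{equ:condition}
  \mbox{\em $\pi_2X$ and $\pi_3X$ have no $p$-torsion, and
  $\pi_nX\otimes\Zp=0$ for $n\geq4$.}
\end{equation}
{\em If this fails, then there is a $D>0$ such that $H_{Dp^k}(X;\BZ)$ has
an element of order $p^{k+1}$ for each $k\geq0$.}  Some hypothesis on the
fundamental group is necessary, see Example \ref{exa:KT}.

The method has a parallel in Frankild and J\o rgensen \cite{FJ}, who recast
Serre's argument as a list of termwise inequalities of power series.  They
attach a series $f_M(t)$ to each Differential Graded (DG) module $M$ over
a cochain DG algebra $R$, and take $M$ apart one degree at a time.  If $M$
is compact with last Betti number $\beta^n$, then
\cite[prop.\ 3.6(ii)]{FJ} reads
\[
  \beta^nt^nf_R(t)\preccurlyeq
  f_M(t)+t^{-1}\sum_{j<n}\beta^jt^jf_R(t).
\]
They conclude that the leading term on the left cannot be cancelled.  But
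because of the factor $t^{-1}$, the {\em two} leading terms are protected,
and it is the second one which will produce torsion.

We use the series which counts maps to $X$ from suspensions of $B\BZ/p$.
If it has finite degree $m\geq3$, then $X$ has a top layer $K(A,m)$, and
the rest of the tower can interfere with this layer only in degrees
$\leq m-2$.  We exhibit a cohomology class of the top layer which belongs
to degree $m-1$, in a sense made precise by Lemma \ref{lem:digits}.
Hence a power of it extends to $X$, and its further powers detect torsion
of unbounded order.

Several ingredients are due to others.  Maps from classifying spaces of
elementary abelian groups were used to sharpen Serre's theorem by Lannes
and Schwartz \cite{LS} and by Grodal \cite{Grodal}.  The top layer is
provided by Bousfield \cite{Bousfield}, whose tower was applied to
$H$-spaces in \cite{CCS}.  The idea of following the $p^k$th powers of one
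class of an Eilenberg-MacLane fibre is taken from \cite{Clement} and
\cite{CS}.  The link between digit sums and polynomial degree is that of
Franjou and Schwartz \cite{FS}.

Section \ref{sec:background} collects the results which will be quoted.
Section \ref{sec:construction} constructs the cohomology class and the
torsion which it detects.  Section \ref{sec:inequalities} proves the
inequalities and extends a power of the class.  Section \ref{sec:main}
deduces the classification from Theorems \ref{thm:unbounded} and
\ref{thm:bounded}.  The first of these is not limited to Postnikov pieces,
and Section \ref{sec:applications} applies it to connected covers of
finite complexes.

\section{Background}
\label{sec:background}

This section fixes notation, states theorems of Lannes and Bousfield, and
proves two short lemmas.

\begin{Setup}
Throughout, $p$ is a prime, $B=B\BZ/p$, and $V$ is a finite elementary
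abelian $p$-group.  Spaces are pointed and have the homotopy type of CW
complexes.  A connected space has {\em finite type} if its homotopy groups
are finitely generated.  Homology and cohomology have coefficients in
$\BF_p$ unless others are shown.

A space $X$ is {\em $W$-null} if the pointed mapping space $\Map_*(W,X)$
is weakly contractible.
\end{Setup}

\begin{Notation}
The Bockstein is $\beta$ and the reduced powers are $P^i$; for $p=2$ these
mean $Sq^1$ and $Sq^{2i}$.  For $x$ of even degree put $P_0x=P^{|x|/2}x$.
In the cohomology of a space, $P_0x=x^p$.

The Milnor operations $Q_i$ have degree $2p^i-1$.  They are anticommuting
derivations of square zero, and
\[
  Q_0=\beta,\qquad Q_1=P^1\beta-\beta P^1.
\]
If $a\in H^1(BV)$, then $Q_ia=(\beta a)^{p^i}$ and $Q_i\beta a=0$.
\end{Notation}

The following can be found in \cite{Lannes}, \cite{HLS}, and
\cite[chs.\ 3, 6, and 8]{Schwartz}.

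\begin{Theorem}
\label{thm:Lannes}
\begin{enumerate}
\item[(i)] If $X$ is simply connected of finite type, then $[BV,X]$ maps
bijectively to the set of morphisms of unstable algebras
$H^*(X)\to H^*(BV)$.

\item[(ii)] Let $H$ be an unstable algebra.  The morphisms of unstable
algebras $H\to H^*(BV)$ are linearly independent.  If there are only
finitely many, then they span the space of morphisms of unstable modules
$H\to H^*(BV)$.

\item[(iii)] Let $x$ be an element of even degree in an unstable module
$M$.  If $x$ is killed by each morphism $M\to H^*(BV)$, for each $V$, then
$P_0^cx=0$ for some $c$.
\end{enumerate}
\end{Theorem}

Part (ii) is the linearization principle.  Part (iii) combines the
injectivity of $H^*(BV)$ with the characterization of nilpotent modules as
those with no non-zero morphisms to any $H^*(BV)$.  The next lemma is a
standard consequence, cf.\ \cite{HLS}.

\begin{Lemma}
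\label{lem:descent}
Let $X$ be simply connected of finite type, let $K=K(\BZ/p,m)$ with
$m\geq2$, and let $j:K\to X$ be a map.  Let $\eta\in H^*(K)$ have even
degree, and suppose that for all $V$ and all $a,b:BV\to K$,
\[
  ja\simeq jb\;\Rightarrow\;a^*\eta=b^*\eta.
\]
Then $\eta^{p^c}$ is in the image of $j^*$ for some $c$.
\end{Lemma}

\begin{proof}
Let $M$ be the cokernel of $j^*$.  A morphism $M\to H^*(BV)$ is the same
as a morphism of unstable modules $\varphi:H^*(K)\to H^*(BV)$ with
$\varphi j^*=0$.  Since $[BV,K]$ is finite, Theorem \ref{thm:Lannes}(i)
and (ii) give $\varphi=\sum_a\lambda_aa^*$, where $a$ runs through
$[BV,K]$.

Partition $[BV,K]$ according to the homotopy class of $ja$.  We have
$\sum_a\lambda_a(ja)^*=0$, so by the same two statements applied to $X$,
the sum of the $\lambda_a$ over each block is zero.  As $a^*\eta$ is
constant on each block, $\varphi(\eta)=0$.  Theorem \ref{thm:Lannes}(iii)
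now says that some $\eta^{p^c}$ is zero in $M$.
\end{proof}

The following is the case $W=B$ of \cite[thm.\ 7.2]{Bousfield}.

\begin{Theorem}
\label{thm:Bousfield}
Let $m\geq2$ and let $X$ be simply connected and $\Sigma^mB$-null.  There
is a fibre sequence
\[
  K(A,m)\to X\to X'
\]
where $A$ is an abelian $p$-torsion group and $X'$ is simply connected and
$\Sigma^{m-1}B$-null.
\end{Theorem}

\begin{Lemma}
\label{lem:lift}
If $y\in H^*(X)$ has even degree, then $y^{p^k}$ lifts to
$H^*(X;\BZ/p^{k+1})$.
\end{Lemma}

\begin{proof}
The obstruction to lifting $w\in H^*(X;\BZ/p^r)$ to $\BZ/p^{r+1}$ is a
class $\delta w\in H^*(X)$, and $\delta$ is a derivation over the
reduction map $w\mapsto\bar w$.  For $w$ of even degree we get
$\delta(w^p)=p\,\bar w^{p-1}\delta w=0$.  Use induction on $k$.
\end{proof}

\section{A construction}
\label{sec:construction}

This section produces torsion classes in an Eilenberg-MacLane space, and
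gives a criterion for their images in another space to have large order.

\begin{Construction}
\label{con:character}
A {\em test pair} $(K,z)$ consists of a space $K=K(\BZ/p^r,m)$ and a class
$z\in H_N(K;\BZ)$, of even degree $N\geq2$, whose reduction $\bar z$ is
primitive in $H_*(K)$.

View $K$ as a simplicial abelian group.  Its homology is the homotopy of a
simplicial commutative ring, so classes of positive even degree have
divided powers $\gamma_n$.  These are natural for group homomorphisms and
for reduction mod $p$, and
$\gamma_n(x+y)=\sum_i\gamma_i(x)\gamma_{n-i}(y)$; see \cite{Cartan}.
Naturality for the diagonal $K\to K\times K$ gives
\[
  \Delta\gamma_n(\bar z)=\sum_i\gamma_i(\bar z)\otimes\gamma_{n-i}(\bar z).
\]
Hence there is a ring homomorphism
\[
  \chi:H^*(K)\to\BF_p[u],\qquad
  \chi(x)=\sum_n\langle x,\gamma_n(\bar z)\rangle u^n.
\]
For $n\geq1$, the integral class $\gamma_n(z)$ is $p$-torsion, as is all
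of $\widetilde H_*(K;\BZ)$.
\end{Construction}

\begin{Lemma}
\label{lem:torsion}
Let $X$ be connected with finite fundamental group and universal cover
$q:\widetilde X\to X$.  Let $(K,z)$ be a test pair and
$j:K\to\widetilde X$ a map.  Suppose that $\chi(j^*x)\neq0$ for some
$x\in H^*(\widetilde X)$ of positive degree.

Then there is a $D>0$ such that $H_{Dp^k}(X;\BZ)$ has an element of order
$p^{k+1}$ for each $k\geq0$.
\end{Lemma}

\begin{proof}
Write $G=\pi_1X$.  The class $x$ has even degree and is a root of
$\prod_{g\in G}(T-g^*x)$.  Since $\BF_p[u]$ is a domain, some coefficient
$s$ of this polynomial has positive degree and satisfies
$\chi(j^*s)\neq0$.  Note that $s$ is $G$-invariant and of even degree.
The multiplicative transfer of \cite{Evens} and \cite{FM} gives a class
$y\in H^*(X)$ with $q^*y=\prod_gg^*s=s^{|G|}$.

So $\chi((qj)^*y)=\lambda u^d$ with $\lambda\neq0$ and $d>0$.  Put $D=Nd$
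and consider the $p$-torsion class
\[
  z_k=(qj)_*\gamma_{dp^k}(z)\in H_{Dp^k}(X;\BZ).
\]
As $\chi$ is multiplicative, $\langle y^{p^k},z_k\rangle\neq0$ in $\BF_p$.
Evaluating the lift from Lemma \ref{lem:lift} gives a homomorphism
$H_{Dp^k}(X;\BZ)\to\BZ/p^{k+1}$ which sends $z_k$ to a generator.  Hence
a multiple of $z_k$ has order $p^{k+1}$.
\end{proof}

\begin{Construction}
\label{con:xi}
Let $m\geq3$ and let $\iota$ be the fundamental class of $K=K(\BZ/p,m)$.
Put
\[
  \xi=P^1\,(Q_2Q_3\cdots Q_{m-2})\,\beta\iota,
\]
where the product in parentheses is empty for $m=3$.  The degree of $\xi$
is
\begin{equation}
\label{equ:degree}
  N=m+1+\sum_{i=2}^{m-2}(2p^i-1)+2(p-1)=2(1+p+\cdots+p^{m-2}).
\end{equation}
\end{Construction}

\begin{Lemma}
\label{lem:xi}
There is a test pair $(K,z)$ with $\chi(\xi)\neq0$.
\end{Lemma}

\begin{proof}
The class $Q_2\cdots Q_{m-2}\beta\iota$ is killed by $\beta$, so
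\[
  \beta\xi=\pm\,Q_0Q_1\cdots Q_{m-2}\,\iota.
\]
Pull back to $B(\BZ/p)^m$, sending $\iota$ to the product
$a_1\cdots a_m$ of a basis of $H^1$.  The monomial
$(\beta a_1)(\beta a_2)^p\cdots(\beta a_{m-1})^{p^{m-2}}a_m$ occurs with
coefficient $\pm1$, so $\beta\xi\neq0$.

Thus $\beta\xi$ is a non-zero primitive of odd degree.  Decomposable
primitives are $p$th powers by \cite[prop.\ 4.21]{MM}, and non-zero $p$th
powers have even degree, so $\beta\xi$ is indecomposable.  By duality
there is a primitive $b\in H_{N+1}(K)$ with
$\langle\beta\xi,b\rangle\neq0$.

Let $z\in H_N(K;\BZ)$ be the integral Bockstein of $b$.  The homology
Bockstein is a coderivation, so $\bar z$ is primitive, and
$\langle\xi,\bar z\rangle=\pm\langle\beta\xi,b\rangle\neq0$.
\end{proof}

\section{Inequalities}
\label{sec:inequalities}

This section proves inequalities like those of \cite[sec.\ 3]{FJ} for
spaces.  Its goal is Proposition \ref{pro:extend}, which extends a power
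of $\xi$ from the top layer of a space to the whole space.

\begin{Setup}
For a connected space $X$, put
\[
  f_X(t)=\sum_{\ell\geq2}\log_p\bigl|\pi_{\ell-1}\Map_*(B,X)\bigr|\;t^{\ell}.
\]
The coefficients lie in $[0,\infty]$, and $\preccurlyeq$ denotes
inequality of all coefficients.  The {\em height} $\hgt X$ is the degree
of $f_X(t)$, with the convention that the zero series has degree $1$.  So
for $m\geq1$,
\[
  \hgt X\leq m\;\Leftrightarrow\;\mbox{$X$ is $\Sigma^mB$-null}.
\]
Since $\Sigma B$ is simply connected, $X$ has the same series as its
universal cover.
\end{Setup}

\begin{Lemma}
\label{lem:inequality}
\begin{enumerate}
\item[(i)] If $X$ is simply connected, then
$f_{\Omega X}(t)\preccurlyeq t^{-1}f_X(t)$.

\item[(ii)] A fibre sequence $F\to E\to Y$ of connected spaces gives
\[
  f_E(t)\preccurlyeq f_F(t)+f_Y(t),\qquad
  f_F(t)\preccurlyeq f_E(t)+t^{-1}f_Y(t).
\]

\item[(iii)] For $\ell\geq2$, the coefficient of $t^{\ell}$ in
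$f_{K(\pi,n)}(t)$ is $\log_p|\widetilde H^{n+1-\ell}(B;\pi)|$.  The group
is $0$ for $\ell>n$, it is $\Hom(\BZ/p,\pi)$ for $\ell=n$, and it is
$\pi/p\pi$ for $\ell=n-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The functor $\Map_*(B,-)$ preserves loop spaces and fibre sequences, so
(i) and (ii) follow from long exact homotopy sequences.  Part (iii) is the
cohomology of the cyclic group.
\end{proof}

\begin{Proposition}
\label{pro:height}
Let $X$ be a Postnikov piece of finite type, and suppose that $n\geq3$ is
the largest integer with $\pi_nX\otimes\Zp\neq0$.  Then
\[
  n-1\leq\hgt X\leq n,
\]
and $\hgt X=n$ if $\pi_nX$ has $p$-torsion.
\end{Proposition}

\begin{proof}
We can assume that $X$ is simply connected.  The homotopy groups above
dimension $n$ are finite of order prime to $p$, so they do not affect
$\Map_*(B,X)$ and can be discarded.  Write $f_j=f_{K(\pi_jX,j)}$.  Applying
Lemma \ref{lem:inequality}(ii) along the Postnikov tower gives
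\[
  f_X(t)\preccurlyeq\sum_{j\leq n}f_j(t),\qquad
  f_n(t)\preccurlyeq f_X(t)+t^{-1}\sum_{j<n}f_j(t).
\]
The first inequality shows $\hgt X\leq n$.  In the second, the last
summand has no terms above degree $n-2$.  So the coefficients of $t^n$ and
$t^{n-1}$ in $f_X(t)$ are at least those in $f_n(t)$.  Now use Lemma
\ref{lem:inequality}(iii), noting that $\pi_nX/p\pi_nX\neq0$.
\end{proof}

\begin{Lemma}
\label{lem:digits}
Let $k\geq2$ and let $Y$ be a connected loop space with $\hgt Y\leq k-1$.
Let $\zeta\in H^*(Y)$ be primitive of degree $2(1+p+\cdots+p^{k-1})$.
Then
\[
  (g^*\zeta)^p=0
\]
for each map $g:BV\to Y$.
\end{Lemma}

\begin{proof}
The loop space $\Omega^{k-1}Y$ is $B$-null, hence also $BV$-null since
$BV$ is a finite product of copies of $B$.  So $\pi_i\Map_*(BV,Y)=0$ for
$i\geq k-1$.  The smash power $(BV)^{\wedge(k-1)}$ is $(k-2)$-connected,
and it follows by adjunction that each map $(BV)^{\wedge k}\to Y$ is null.

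Let $\sigma:(BV)^k\to BV$ be induced by addition.  The suspension of a
product splits as the wedge of the suspended smash products of its
factors.  Therefore, in the group $[(BV)^k,Y]$, the element $g\sigma$ is a
product of maps which factor through these smash products.  The map
through the full smash product is null.  Since $\zeta$ is primitive,
$\sigma^*g^*\zeta$ is a sum of classes, each pulled back from a proper
subproduct of $(BV)^k$.

Modulo its nilradical, $H^*(BV)$ is a polynomial ring
$\BF_p[x_1,\ldots,x_v]$, with generators of degree $2$ for odd $p$ and of
degree $1$ for $p=2$.  Let $h$ be the image of $g^*\zeta$.  Taking $k$
sets of variables $x^{(1)},\ldots,x^{(k)}$, we have shown:
\begin{equation}
\label{equ:cross}
  \mbox{No monomial of $h(x^{(1)}+\cdots+x^{(k)})$ involves all $k$ sets.}
\end{equation}

Suppose that a monomial $x_1^{e_1}\cdots x_v^{e_v}$ occurs in $h$.  The
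sum of the base $p$ digits of $e_1+\cdots+e_v$ is $k$.  Digit sums are
subadditive, so the digits of all the $e_i$ add up to at least $k$.  By
distributing them, we can write $e_i=e_{i1}+\cdots+e_{ik}$ without
carries, in such a way that for each $r$, some $e_{ir}$ is positive.  The
coefficient of $\prod_{i,r}(x_i^{(r)})^{e_{ir}}$ in
$h(x^{(1)}+\cdots+x^{(k)})$ is the coefficient of the original monomial
times
\[
  \prod_i\frac{e_i!}{e_{i1}!\cdots e_{ik}!}.
\]
This is prime to $p$ because there are no carries, contradicting
\eqref{equ:cross}.

So $h=0$.  For $p=2$ this says $g^*\zeta=0$.  For odd $p$ it says that
$g^*\zeta$ is a sum of monomials of even degree, each with an exterior
factor, and then $(g^*\zeta)^p=0$.
\end{proof}

\begin{Proposition}
\label{pro:extend}
Let $X$ be simply connected of finite type with $3\leq\hgt X<\infty$.  Put
$m=\hgt X$ and let $K$ and $\xi$ be as in Construction \ref{con:xi}.

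There is a map $j:K\to X$ such that a positive power of $\xi$ is in the
image of $j^*$.
\end{Proposition}

\begin{proof}
Theorem \ref{thm:Bousfield} gives a fibre sequence $K(A,m)\to X\to X'$
with $\hgt X'\leq m-1$.  We have $A\neq0$ because $\hgt X=m$.  Since $X'$
is simply connected, the fibration is principal, and its connecting map
\[
  \partial:\Omega X'\to K(A,m)
\]
is a loop map.  Lemma \ref{lem:inequality}(i) gives
\begin{equation}
\label{equ:gap}
  \hgt\Omega X'\leq m-2.
\end{equation}

Pick a subgroup $\BZ/p\subseteq A$.  It induces $i:K\to K(A,m)$, and we
let $j$ be the composite with $K(A,m)\to X$.  Extend the standard
embedding $\BZ/p\to\BQ/\BZ$ to a homomorphism $A\to\BQ/\BZ$.  The
Bockstein of $\BZ\to\BQ\to\BQ/\BZ$ and reduction mod $p$ now give a
primitive class in $H^{m+1}(K(A,m))$ which restricts to $\beta\iota$.
Applying $P^1Q_2\cdots Q_{m-2}$, we get a primitive class $\xi_A$ with
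$i^*\xi_A=\xi$.

Let $a,b:BV\to K$ satisfy $ja\simeq jb$.  Since the fibration is
principal, there is a map $g:BV\to\Omega X'$ with $ia-ib=\partial g$ in
$H^m(BV;A)$.  Hence
\[
  a^*\xi-b^*\xi=g^*\partial^*\xi_A.
\]
The class $\partial^*\xi_A$ is primitive.  By \eqref{equ:degree} and
\eqref{equ:gap}, Lemma \ref{lem:digits} applies to it with $k=m-1$.  So
the $p$th power of the right hand side is zero, whence
$a^*\xi^p=b^*\xi^p$.  Now use Lemma \ref{lem:descent} with $\eta=\xi^p$.
\end{proof}

\section{Main results}
\label{sec:main}

This section proves one theorem giving unbounded torsion and one giving
bounded torsion.  Together they yield the classification in Corollary
\ref{cor:classification}.

\begin{Setup}
\label{set:X}
In this section, $X$ is a connected space of finite type with finite
fundamental group, and $\widetilde X$ is its universal cover.
\end{Setup}

\begin{Theorem}
\label{thm:unbounded}
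Suppose $3\leq\hgt X<\infty$.  Then there is a $D>0$ such that
$H_{Dp^k}(X;\BZ)$ has an element of order $p^{k+1}$ for each $k\geq0$.
\end{Theorem}

\begin{proof}
Proposition \ref{pro:extend} gives $j:K\to\widetilde X$ and
$x\in H^*(\widetilde X)$ such that $j^*x$ is a positive power of $\xi$.
For the test pair of Lemma \ref{lem:xi} we get $\chi(j^*x)\neq0$, so Lemma
\ref{lem:torsion} applies.
\end{proof}

\begin{Theorem}
\label{thm:bounded}
If $X$ satisfies \eqref{equ:condition}, then it has a homology exponent at
$p$.
\end{Theorem}

\begin{proof}
If $p^e$ annihilates the $p$-torsion in $H_*(\widetilde X;\BZ)$, then the
transfer shows that $|\pi_1X|\,p^e$ does the same for $X$.  So we can
replace $X$ by the $p$-localization of $\widetilde X$.  There is then a
fibration
\[
  F=K(\Zp^b,3)\to X\to Y=K(\Zp^a,2).
\]
It is enough to bound the torsion in $H^*(X;\Zp)$, since this is finitely
generated over $\Zp$ in each degree.  Let $R$ and $C$ be the normalized
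cochain algebras of $Y$ and $X$ with coefficients in $\Zp$.  We shall
build a model of $C$ as an $R$-module.

{\em Step 1: Cochains.}  Let $\iota_1,\ldots,\iota_b$ be the fundamental
classes of $F$.  For $i=(s,k)$ with $1\leq s\leq b$ and $k\geq0$, put
\[
  \varepsilon_i=P^{p^{k-1}}\cdots P^pP^1\iota_s\in H^{2p^k+1}(F),
\]
where $\varepsilon_{(s,0)}=\iota_s$.  By \cite{Cartan} and \cite{Serre},
a basis of $H^*(F)$ is given by the monomials
\begin{equation}
\label{equ:basis}
  \prod_i\varepsilon_i^{\,d_i}(\beta\varepsilon_i)^{n_i},
  \qquad d_i\in\{0,1\},\quad n_i\geq0,\quad n_{(s,0)}=0.
\end{equation}
For $p=2$, this holds because $H^*(F)$ is polynomial on the
$\varepsilon_i$ and
$\beta\varepsilon_{(s,k)}=\varepsilon_{(s,k-1)}^2$ for $k\geq1$.

The $\iota_s$ are transgressive over $\Zp$, so the $\varepsilon_i$ are
transgressive mod $p$.  Moreover, $H^*(Y;\Zp)\to H^*(Y)$ is surjective.
Hence there are cochains $e_i,y_i\in C$ and cocycles $\kappa_i\in R$ with
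\[
  de_i=\kappa_i+py_i,
\]
such that $e_i$ restricts mod $p$ to a representative of $\varepsilon_i$.
Then $y_i$ is a cocycle which restricts mod $p$ to a representative of
$\beta\varepsilon_i$.  For $k=0$ we take $y_i=0$.

We can arrange that $\kappa_i=0$ outside a finite set $I$, which we take
to contain the indices $(s,0)$.  Indeed, $H^*(Y)$ is noetherian, so for
all but finitely many $i$ there is a congruence
$\kappa_i\equiv\sum_lc_l\kappa_l+dw$ mod $p$.  Here $l$ runs through a
fixed finite set, $w\in R$, and the $c_l\in R$ are cocycles of positive
even degree.  Replace $e_i$ by $e_i-\sum_lc_le_l-w$.  This is a cocycle
mod $p$ with the same restriction to $F$.

{\em Step 2: The model.}  Let $M_i$ be the DG $R$-module with basis the
symbols $y_i^n$ and $e_iy_i^n$ for $n\geq0$, and differential
\[
  d(y_i^n)=0,\qquad d(e_iy_i^n)=\kappa_iy_i^n+py_i^{n+1}.
\]
For $k=0$, use only the basis $1,e_i$ with $de_i=\kappa_i$.  Reading the
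symbols as cup products gives morphisms $M_i\to C$.

For $i\notin I$ we have $M_i=R\otimes W_i$, where $W_i$ is the direct sum
of $\Zp$ and of complexes $\Zp\stackrel{p}{\to}\Zp$.  The complex
$W=\bigotimes_{i\notin I}W_i$ is finitely generated in each degree.  It is
quasi-isomorphic to the direct sum of $\Zp$ and of shifts of $\BF_p$.

Since $R\to C$ is a morphism of $E_{\infty}$-algebras, we can form the
derived tensor product $M$ of the $M_i$ with $i\in I$ over $R$, and
multiplication gives a morphism of $R$-modules
\[
  \mu:M\otimes W\to C.
\]
Apply $\BF_p\otimes^{\mathrm L}_R-$.  By the Eilenberg-Moore theorem, the
cohomology of the target becomes the algebra $H^*(F)$.  The cohomology of
the source acquires a basis of monomials, and these are sent to the basis
\eqref{equ:basis}, up to sign.

Let $Z$ be the reduction mod $p$ of the cone of $\mu$.  It is a DG module
over $C^*(Y;\BF_p)$ with cohomology bounded below, and we have just seen
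that its derived tensor product with $\BF_p$ is zero.  As $Y$ is simply
connected, such a module is zero by \cite[lem.\ 1.6(i)]{FJ}.  The
cohomology of the cone is finitely generated in each degree, so $\mu$ is a
quasi-isomorphism by Nakayama's lemma.

{\em Step 3: The bound.}  It follows that $H^*(X;\Zp)$ is the direct sum
of $H(M)$ and of groups annihilated by $p$.  Adjoin to $R$ a polynomial
variable $y_i$ for each $i=(s,k)\in I$ with $k\geq1$.  The module $M$ is
equivalent to the Koszul complex over this algebra on the finitely many
classes $\kappa_i+py_i$.  By the long exact sequences of the successive
cones, $H(M)$ is finitely generated over the noetherian ring
$H^*(Y;\Zp)[y_i]$.  Its $p$-torsion submodule is therefore finitely
generated, and is annihilated by a power of $p$.
\end{proof}

\begin{Corollary}[Classification]
\label{cor:classification}
Suppose that $X$ is a Postnikov piece.  Then $X$ has a homology exponent
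at $p$ if and only if it satisfies \eqref{equ:condition}.

If it does not, then there is a $D>0$ such that $H_{Dp^k}(X;\BZ)$ has an
element of order $p^{k+1}$ for each $k\geq0$.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:bounded}, it is enough to find $D$ when
\eqref{equ:condition} fails.  If $\pi_nX\otimes\Zp\neq0$ for some
$n\geq4$, or if $\pi_3X$ has $p$-torsion, then Proposition
\ref{pro:height} gives $3\leq\hgt X<\infty$ and Theorem
\ref{thm:unbounded} applies.

Otherwise, $\pi_2X$ has a direct summand $\BZ/p^r$ with $r\geq1$.  Put
$K=K(\BZ/p^r,2)$.  The obstructions to lifting $K\to K(\pi_2X,2)$ to
$\widetilde X$ lie in $H^{n+1}(K;\pi_nX)$ for $n\geq3$.  For $n\geq4$
these groups are zero because $\pi_nX$ is finite of order prime to $p$.
For $n=3$ the group is zero because $H_3(K;\BZ)=0$, the group $H_4(K;\BZ)$
is $p$-torsion, and $\pi_3X$ has no $p$-torsion.  So there is a lift
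$j:K\to\widetilde X$.

A generator $z$ of $H_2(K;\BZ)$ gives a test pair.  Since $j_*z$ generates
a direct summand of $H_2(\widetilde X;\BZ)$, there is an
$x\in H^2(\widetilde X)$ with $\chi(j^*x)=u$.  Apply Lemma
\ref{lem:torsion}.
\end{proof}

When all the homotopy groups are finite, only the classifying spaces of
finite groups remain as exceptions.

\begin{Corollary}
\label{cor:finite}
Let $X$ be a Postnikov piece with finite homotopy groups.  Then
$\widetilde H_*(X;\BZ)$ is annihilated by a positive integer if and only
if $X\simeq B\pi_1X$.
\end{Corollary}

\begin{proof}
The order of $\pi_1X$ annihilates $\widetilde H_*(B\pi_1X;\BZ)$.  If
$\pi_nX\neq0$ for some $n\geq2$, then \eqref{equ:condition} fails at each
prime dividing the order of this group.
\end{proof}

\begin{Remark}
Both bounds on the height in Theorem \ref{thm:unbounded} are needed.  The
space $K(\BZ,3)$ has height $2$ and a homology exponent.  The space $BU$
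has infinite height and torsion free homology.
\end{Remark}

\section{Applications}
\label{sec:applications}

This section extends the dichotomy of \cite{CS} from $H$-spaces to general
spaces, treats connected covers of finite complexes, and gives two
examples.  The $n$th Postnikov section of $X$ is denoted by $P_nX$ and the
$n$-connected cover by $X\langle n\rangle$.

\begin{Theorem}[Dichotomy]
Let $X$ be as in Setup \ref{set:X} and suppose that it has a homology
exponent at $p$.  Then either $X$ satisfies \eqref{equ:condition}, or it
has infinitely many non-zero homotopy groups and infinitely many non-zero
$k$-invariants.
\end{Theorem}

\begin{proof}
Suppose that only finitely many $k$-invariants are non-zero.  For large
$n$, each fibration $P_{n+1}X\to P_nX$ has a section, so $P_nX$ is a
retract of $X$ and has a homology exponent at $p$.  By Corollary
\ref{cor:classification}, these $P_nX$ satisfy \eqref{equ:condition}, and
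hence so does $X$.
\end{proof}

\begin{Theorem}[Connected covers]
Let $X$ be a simply connected finite complex and let $n\geq4$.  Suppose
that $\pi_4X$ has $p$-torsion, or that $\pi_jX\otimes\Zp\neq0$ for some
$j$ with $5\leq j\leq n$.  Then $X\langle n\rangle$ has no homology
exponent at $p$.

In particular, if $\widetilde H_*(X;\BF_p)\neq0$, then this conclusion
holds for all large $n$.
\end{Theorem}

\begin{proof}
Miller's theorem \cite{Miller} says that $X$ is $B$-null.  The fibre
sequence $\Omega P_nX\to X\langle n\rangle\to X$ and Lemma
\ref{lem:inequality}(ii) therefore show that $X\langle n\rangle$ has the
same height as $\Omega P_nX$.  By Proposition \ref{pro:height}, this
height is finite and at least $3$, so Theorem \ref{thm:unbounded} applies.

If $\widetilde H_*(X;\BF_p)\neq0$, then infinitely many $\pi_jX$ have
$p$-torsion by \cite{MN}, and the last statement follows.
\end{proof}

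\begin{Example}
The first $p$-torsion in the homotopy groups of $S^2$ occurs in
$\pi_{2p}S^2$, and the only infinite groups are
$\pi_2S^2\cong\pi_3S^2\cong\BZ$.  So $P_nS^2$ has a homology exponent at
$p$ if and only if $n<2p$.  For $n\geq3$ these spaces have a non-zero
Whitehead product, so they are not $H$-spaces.
\end{Example}

\begin{Example}
\label{exa:KT}
The fundamental group cannot be arbitrary.  By Kan and Thurston
\cite{KT}, there is a discrete group $G$ and a map $BG\to K(\BZ/p,3)$ with
acyclic homotopy fibre $X$.  Then $X$ is a Postnikov piece with
$\pi_2X\cong\BZ/p$ and $\widetilde H_*(X;\BZ)=0$.
\end{Example}

\end{document}
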